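\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\thh}{\tilde{H}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{The Relative Colorful Helly Theorem via Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a simplicial complex on a finite set $V$, and let $M\subset X$ be a matroid with rank function $\rho_M$. Kalai and Meshulam proved that if $M$ contains the Alexander dual of a complex $Y$, then $X$ has a face $\sigma$ for which $\rho_M(V\setminus\sigma)$ is at most the relative Leray number $L_Y(X)$. We give a short self-contained proof, valid over every field. A counterexample would yield a chain map from $X$ to itself that moves each nonempty face off itself and kills reduced homology, and the Hopf trace formula rules this out. No spectral sequence, nerve theorem, Sperner type lemma or duality theorem is needed.
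\end{abstract}

\section{Introduction}
\label{s:intro}

Fix a field $\FF$ of coefficients and a finite set $V$. A complex on $V$ is a family of subsets of $V$, called faces, that is closed under taking subsets. For a complex $X$ and $S\subset V$, write $X[S]$ for the complex of all faces of $X$ contained in $S$.

\begin{definition}
\label{d:leray}
The \emph{Leray number} $L(X)$ is the least integer $d\geq 0$ such that no $X[S]$ has nonzero reduced homology in a degree $i\geq d$.
\end{definition}

This parameter, which goes back to Wegner \cite{Wegner75}, measures the topological dimension behind many Helly type theorems. For instance, the nerve of a finite family of convex sets in $\Rea^d$ has Leray number at most $d$. The colorful Helly theorem of B\'ar\'any and Lov\'asz \cite{B82} concerns such a family divided into $d+1$ color classes. It says that if every choice of one set of each color has a common point, then so do all the sets of some one color. Kalai and Meshulam showed that the nerve may be replaced by any complex of Leray number at most $d$, and the coloring by any matroid. We regard a matroid $M$ as the complex of its independent sets, and denote its rank function by $\rho_M$.

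\begin{theorem}[\cite{KM05}]
\label{t:km}
If a complex $X$ on $V$ contains a matroid $M$ on $V$, then $\rho_M(V\setminus\sigma)\leq L(X)$ for some $\sigma\in X$.
\end{theorem}

In a later paper \cite{KM20} they considered a version in which a second complex $Y$ on $V$ specifies the sets that may be deleted from $X$.

\begin{definition}
\label{d:rel}
The \emph{relative Leray number} $L_Y(X)$ is the least integer $d\geq 0$ such that $\thh_i(X[V\setminus\sigma])$ vanishes whenever $\sigma\in Y$ and $i\geq d$.
\end{definition}

\noindent
Put $Y^{\vee}=\{A\subset V: V\setminus A\notin Y\}$. The main theorem of \cite{KM20} reads as follows.

\begin{theorem}[\cite{KM20}]
\label{t:main}
Let $X,Y$ be complexes and $M$ a matroid, all on $V$, with $Y^{\vee}\subset M\subset X$. Then $\rho_M(V\setminus\sigma)\leq L_Y(X)$ for some $\sigma\in X$.
\end{theorem}

The proof in \cite{KM20} uses a spectral sequence over the lattice of flats of the dual matroid, the homology of that lattice, Alexander duality, and a description of $L_Y(X)$ by links. As we note in Section \ref{s:main}, Theorems \ref{t:km} and \ref{t:main} are in fact equivalent, so the earlier argument of \cite{KM05} also gives a proof. That argument applies Meshulam's homological criterion for a colorful simplex \cite{Meshulam01} to the join of $X^{\vee}$ and $M$. The criterion follows from a nerve theorem, or from a Sperner type argument \cite[Proposition 2.6]{DGMM19}. Its hypotheses are checked using the description of $L(X)$ by links, Alexander duality, the K\"unneth formula, and the connectivity of matroids. The same method is used in \cite{Holmsen16,BKZ26} and in the appendix of \cite{BP26}. For color classes, Fl{\o}ystad \cite{Floystad11} gave a proof by commutative algebra.

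Here we prove Theorem \ref{t:main} directly, working in $X$ itself. Of the tools just listed we keep only the connectivity of matroids, and we add the Hopf trace formula. Each takes a few lines to prove, and both proofs are included. The idea is as follows. Suppose the theorem fails, and let $d=L_Y(X)$. For every face $\sigma$, cycles of degree less than $d$ can then be filled in $M[V\setminus\sigma]$, and cycles of degree at least $d$ can be filled in $X[V\setminus\sigma]$. Together these two complexes behave like one acyclic complex disjoint from $\sigma$. This lets us build a homologically trivial self-map of $X$ without fixed points, contrary to Lefschetz's theorem.

Building a chain map in acyclic carriers and computing its trace is a classical technique \cite[\S\S 13, 22]{Munkres84}; compare the fixed point theorems for set-valued maps of Eilenberg and Montgomery \cite{EM46} and Begle \cite{Begle50}. Closest in spirit among recent works is that of Sober\'on \cite{Soberon26}, who uses the connectivity of $M$ to construct a self-map of a polytope in proving KKM type theorems. His result for Leray complexes relies on \cite{BKZ26}, and hence on the method of \cite{KM05}. The fact that $M$ matters only through its connectivity is known \cite{Blagojevic25,BKZ26,Soberon26}, so we claim no novelty for the statement of Proposition \ref{p:key} below. What is new, to our knowledge, is its proof, with one carrier made from $M$ in low degrees and from $X$ in high degrees.

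Section \ref{s:prelim} contains the standard facts that we need. The fixed point argument is in Section \ref{s:key}, and Theorem \ref{t:main} is deduced in Section \ref{s:main}.

\section{Matroid Homology and Traces}
\label{s:prelim}

We write $C_*(X)$ for the augmented simplicial chain complex of $X$. The faces of cardinality $j+1$, each with a fixed orientation, form a basis of $C_j(X)$. In particular, if $\emptyset\in X$ then $C_{-1}(X)=\FF$, and all its elements are cycles. The first fact we need is well known (see \cite{Bjorner92}).

\begin{proposition}
\label{p:matroid}
If $M$ is a matroid of rank $r$, then $\thh_i(M)=0$ for $i<r-1$.
\end{proposition}

\begin{proof}
We use induction on the size of the ground set $V$. There is nothing to prove if $r=0$, so choose $v$ with $\{v\}\in M$. If $v$ lies in every basis, then $M$ is a cone and is acyclic. Otherwise $M$ is the union of the deletion $M\setminus v$, of rank $r$, and the cone with apex $v$ over the contraction $M/v$, of rank $r-1$. These two complexes meet in $M/v$, so Mayer--Vietoris gives an exact sequence
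$$
\thh_i(M\setminus v)\rightarrow \thh_i(M)\rightarrow \thh_{i-1}(M/v).
$$
For $i<r-1$ the outer terms vanish by induction.
\end{proof}

The second fact is a special case of the Hopf trace formula \cite[\S 22]{Munkres84}.

\begin{proposition}
\label{p:hopf}
If a chain map $f:C_*(X)\rightarrow C_*(X)$ sends every cycle to a boundary, then $\sum_{j\geq -1}(-1)^j\tr(f|C_j(X))=0$.
\end{proposition}

\begin{proof}
Let $B_j\subset Z_j\subset C_j$ be the spaces of boundaries, cycles and chains. The map $f$ is zero on $Z_j/B_j$, and it commutes with the isomorphism $\partial:C_j/Z_j\rightarrow B_{j-1}$. Hence $\tr(f|C_j)=\tr(f|B_j)+\tr(f|B_{j-1})$, and the alternating sum telescopes to zero.
\end{proof}

Finally, recall that the $j$-simplices of the barycentric subdivision $\sd X$ are the flags $[\sigma_0,\ldots,\sigma_j]$ of nonempty faces $\sigma_0\subsetneq\cdots\subsetneq\sigma_j$ of $X$. The usual subdivision chain map
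$$
s:C_*(X)\rightarrow C_*(\sd X)
$$
is the identity in degree $-1$. For a nonempty face $\sigma$, the chain $s(\sigma)$ is defined recursively as the cone over the cycle $s(\partial\sigma)$ whose apex is the vertex $\sigma$ of $\sd X$. Thus $\partial s(\sigma)=s(\partial\sigma)$, and $s(\sigma)$ is a linear combination of flags of nonempty subsets of $\sigma$.

\section{Complements of Faces and Non-Vanishing Homology}
\label{s:key}

In the next statement $M$ need not be a matroid.

\begin{proposition}
\label{p:key}
Let $d\geq 0$, and let $M\subset X$ be complexes on $V$ with $\emptyset\in M$. Then for some $\sigma\in X$ at least one of the following conditions fails:
\begin{itemize}
\item[\rm (a)] $\thh_i(M[V\setminus\sigma])=0$ for all $i<d$;
\item[\rm (b)] $\thh_i(X[V\setminus\sigma])=0$ for all $i\geq d$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that (a) and (b) hold for every $\sigma\in X$, including $\sigma=\emptyset$. Define subspaces of $C_j(X)$ by
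$$
A_j(\sigma)=
\begin{cases}
C_j(M[V\setminus\sigma]) & \text{if } j\leq d,\\
C_j(X[V\setminus\sigma]) & \text{if } j>d.
\end{cases}
$$
They decrease as $\sigma$ grows. Moreover, for all $j\geq 0$,
\begin{equation}
\label{e:fill}
\text{every cycle in $A_{j-1}(\sigma)$ is the boundary of a chain in $A_j(\sigma)$.}
\end{equation}
For $j\leq d$ this is (a). For $j>d$ it follows from (b) and $M\subset X$.

We construct, by induction on the degree, a chain map $g:C_*(\sd X)\rightarrow C_*(X)$ that is the identity in degree $-1$ and satisfies
\begin{equation}
\label{e:carry}
g[\sigma_0,\ldots,\sigma_j]\in A_j(\sigma_0)\qquad\text{for every flag with } j\geq 0.
\end{equation}
Assume that $g$ is defined in degrees below $j$, and let $z=g\,\partial[\sigma_0,\ldots,\sigma_j]$. This is a cycle, since $\partial z=g\,\partial\partial[\sigma_0,\ldots,\sigma_j]=0$. It lies in $A_{j-1}(\sigma_0)$: for $j=0$ that space is all of $C_{-1}(X)$, and for $j>0$ each flag in the boundary begins with $\sigma_0$ or with $\sigma_1\supset\sigma_0$. By (\ref{e:fill}) we may choose $g[\sigma_0,\ldots,\sigma_j]\in A_j(\sigma_0)$ with boundary $z$. This completes the construction.

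Now consider the chain map $f=g\circ s$ of $C_*(X)$ to itself. It maps $C_j(X)$ into $A_j(\emptyset)$, so by (\ref{e:fill}) it sends every cycle to a boundary. Proposition \ref{p:hopf} gives
\begin{equation}
\label{e:zero}
\sum_{j\geq -1}(-1)^j\tr(f|C_j(X))=0.
\end{equation}
On the other hand, let $\sigma$ be a nonempty face of $X$. Each flag occurring in $s(\sigma)$ begins with a nonempty subset $\sigma_0$ of $\sigma$. By (\ref{e:carry}), its image under $g$ involves only faces disjoint from $\sigma_0$, and $\sigma$ is not such a face. So the coefficient of $\sigma$ in $f(\sigma)$ is zero, and $\tr(f|C_j(X))=0$ for all $j\geq 0$. Since $f$ is the identity on $C_{-1}(X)=\FF$, the sum in (\ref{e:zero}) equals $-1$, a contradiction.
\end{proof}

\section{The Relative Colorful Helly Theorem}
\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $d=L_Y(X)$. Condition (b) of Proposition \ref{p:key} holds for every $\sigma\subset V$. If $\sigma\in Y$, this is the definition of $d$. If $\sigma\notin Y$, then $V\setminus\sigma\in Y^{\vee}\subset X$, so $X[V\setminus\sigma]$ consists of all subsets of $V\setminus\sigma$ and has no reduced homology in nonnegative degrees.

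Therefore (a) fails for some $\sigma\in X$, that is, $\thh_i(M[V\setminus\sigma])\neq 0$ for some $i<d$. As $M[V\setminus\sigma]$ is a matroid of rank $\rho_M(V\setminus\sigma)$, Proposition \ref{p:matroid} yields
$$
\rho_M(V\setminus\sigma)\leq i+1\leq d. \qedhere
$$
\end{proof}

\noindent
{\bf Remark.} Theorem \ref{t:km} is the case of Theorem \ref{t:main} in which $Y$ consists of all subsets of $V$. Conversely, the first paragraph of the proof shows that $L_Y(X)=L(X)$ whenever $Y^{\vee}\subset X$. The two theorems are thus equivalent, and the argument above proves both.

\end{document}
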